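# Optimal Sparsity of Random Regular Networks by Counting Cores

Claude

*Autonomous unpublished manuscript*

## Abstract

A sparse network must often be fixed before demand is known, and is then judged by the flow or matching it can carry. Li, Niu, Wei, and Xu (2026) proved that random regular graphs need asymptotically the fewest edges in two such problems, process flexibility and middle-mile transportation. Their analysis treats the two problems separately, and one regime relies on local weak convergence and the matching formula for Galton–Watson trees.

We give a short elementary proof of both of their main theorems. Every small bottleneck peels down to isolated nodes and a *core*, and one first-moment estimate controls the cores in both problems and in both loss regimes. The proof also improves the guarantees. In particular, it removes the $\log\log(1/\epsilon)$ term from the degree required for process flexibility, which then matches the lower bound up to an additive constant.

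## 1 Introduction

How many connections does a network need in order to perform almost as well as the complete one? Suppose that each demand node drops out independently with probability $q$. A node of degree $d$ then loses all of its neighbors with probability $q^d$. A loss of at most $\epsilon n$ on $n$ nodes therefore calls for an average degree of about $\log(1/\epsilon)/\log(1/q)$. Li et al. (2026) showed that random regular graphs achieve this rate, including its leading constant. This paper gives a simpler proof.

### 1.1 Related Work

**Sparse designs.** The value of limited flexibility was identified by Jordan and Graves (1995). Chen et al. (2015) found designs of optimal order for process flexibility, and Feng et al. (2024) did so for middle-mile transportation. The sharp constants are due to Li et al. (2026), whose Theorems 3.4 and 4.3 are the results we reprove.

We keep three parts of their approach: the use of cut formulas to describe the loss, union bounds that exclude large cuts, and the reduction from bounded to Bernoulli demand by convexity and Markov's inequality. We prove these steps in the forms we need and invoke none of their lemmas.

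**Obstructions to matchings.** The ideas behind cores are classical. Erdős and Rényi (1964, 1966) obtained perfect matchings in random graphs by counting violations of the Hall and Tutte conditions. The standard bipartite argument uses the fact that every neighbor of a minimal violating set is hit twice; see Frieze and Karoński (2016, Chapter 6). Sets with this property appear in coding theory as stopping sets (Di et al., 2002), and our peeling step is a variant of the leaf removal of Karp and Sipser (1981). Related results concern induced subgraphs of random biregular graphs (Perarnau and Petridis, 2013) and edge deletions in vertex-transitive graphs (Cao et al., 2026).

### 1.2 One Estimate for Both Problems

Our contribution is a notion of core that fits both problems, together with a count sharp enough for both loss regimes. This count replaces the separate waste, congestion, small-component, and independent-set estimates of Li et al. (2026). It also replaces their whole treatment of fractional loss in transportation, which consists of a local convergence argument, the theorem of Bordenave et al. (2013), and the solution of the resulting variational problem.

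Apart from elementary probability, we use only the max-flow min-cut theorem and the Tutte–Berge formula.

### 1.3 Organization of the Paper

Section 2 describes the models and the two lemmas they share. Sections 3 and 4 treat process flexibility and transportation, and Section 5 concludes. Appendix A proves the count of cores. Appendices B and C prove three short auxiliary estimates.

## 2 Models and Overview of Main Results

Fix $p\in(0,1)$ and put $q=1-p$. Implied constants, and the meaning of "sufficiently large $n$", may depend on the fixed parameters $p,\epsilon,\delta,\eta$. They never depend on the degree $d$ or on the demand distribution.

**Process Flexibility.** A bipartite graph $G$ joins $n$ supply nodes of unit capacity to $n$ demand nodes. For a demand vector $D\ge0$, let $z(G,D)$ be the maximum flow from supply to demand when demand node $j$ accepts at most $D_j$. The max-flow min-cut theorem gives

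$$
z(G,D)=\min_{S}\Big\{n-|S|+\sum_{j\in N(S)}D_j\Big\},\tag{1}
$$

where $S$ ranges over sets of supply nodes and $N(S)$ is the neighborhood of $S$. The realized loss is

$$
L(G,D)=\min\Big\{n,\sum_jD_j\Big\}-z(G,D),
$$

and the expected loss is $L_{\mathcal D}(G)=\mathbb E_{D\sim\mathcal D}L(G,D)$. Let $\mathfrak B(p)$ be the set of all distributions on $[0,1/p]^n$. The random design $\mathcal G(n,n,d)$ gives every node $d$ half-edges and matches those of the two sides uniformly at random.

**Middle-Mile Transportation.** Now $G$ is a graph on $n$ stations. Each station independently has half-truckload demand with probability $p$, and two adjacent such stations may share a truck. Let $V$ be the set of these stations and let $\mu$ denote maximum matching size. The realized and expected losses are

$$
L(G,V)=2\lfloor |V|/2\rfloor-2\mu(G[V]),\qquad L(G)=\mathbb E_VL(G,V).
$$

For $nd$ even, the random design $\mathcal G(n,d)$ gives every station $d$ half-edges and pairs all of them uniformly at random.

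Both random designs may contain parallel edges, and the second may contain loops. These have no effect on the loss. We count edges with multiplicity.

### 2.1 Residual Graphs and Cores

The following vocabulary covers both models. Fix a set $V$ of demand nodes or of stations. Its members are *live*, and the remaining demand nodes or stations are *dead*. The *eligible* nodes are the supply nodes in the first model and the live stations in the second. An eligible node is *isolated* if it has no live neighbor other than itself.

For a set $X$ of eligible nodes, let $\Gamma(X)$ be the set of live nodes outside $X$ that have a neighbor in $X$. Let $c(X)$ be the number of connected components of $G[X]$, and define the *excess*

$$
\sigma(X)=c(X)-|\Gamma(X)|.
$$

In the bipartite model, $c(X)=|X|$.

**Definition 2.1 (Core).** A nonempty set $X$ of eligible nodes is a *core* if

1. $|\Gamma(X)|\le|X|$;
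2. every node of $\Gamma(X)$ is joined to $X$ by at least two edges;
3. no node of $X$ is isolated.

Put $\alpha=q^{9/10}$, so that $q<\alpha<q^{7/8}$. Fix $\gamma=\gamma(p)\in(0,1/4)$ small enough that

$$
\frac{\alpha+2\gamma^{1/4}}{1-2\gamma}\le q^{7/8}.\tag{2}
$$

We write $I=I(G,V)$ for the number of isolated nodes. We write $M=M(G,V)$ for the largest size of a core with at most $\gamma n$ nodes, and set $M=0$ if there is no such core.

### 2.2 Summary of Main Results

The table compares Theorems 3.1 and 4.1 below with the original guarantees. Here $\lambda=\log(1/q)$, and the constant-loss rows assume $\lambda d\ge(1+\delta)\log n$.

| Regime | Li et al. (2026) | This paper |
|---|---|---|
| Flexibility, loss $\epsilon n$ | $\lambda d\ge\log\frac1\epsilon+c_1\log\log\frac1\epsilon$ | $\lambda d\ge\log\frac6\epsilon$ |
| Flexibility, constant loss | loss $64/\delta+2/p$ | loss $7/\delta+2/p$ |
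| Transportation, loss $\epsilon n$ | $\lambda d\ge\log\frac1\epsilon+c\epsilon\log^2\frac1\epsilon$ | $\lambda d\ge\log\frac1\epsilon$ |
| Transportation, constant loss | mean loss $O(n^{-\delta/8})$ | mean loss $O(n^{-7\delta/8})$ |

For comparison, every design of average degree $d$ loses at least $npq^d-1$ in transportation (Feng et al., 2024). In process flexibility with i.i.d. demands equal to $1/p$ with probability $p$ and $0$ otherwise, it loses at least $nq^d/4$ when $n$ is large and $d=o(\sqrt n)$ (Li et al., 2026, Theorem 3.1). These lower bounds play no role in our proofs.

### 2.3 Key Proof Ideas

We show that the loss is essentially at most $I+M$, and that isolated nodes make the main contribution. The first ingredient is deterministic.

**Lemma 2.2 (Peeling).** *Every set $X$ of at most $\gamma n$ eligible nodes satisfies $\sigma(X)\le I+M$.*

*Proof.* Delete the isolated nodes from $X$. Each is a component of $G[X]$, and $\Gamma(X)$ does not change, so the excess falls by at most $I$.

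Next, while some $w\in\Gamma(X)$ is joined to the current set $X$ by exactly one edge, delete the component of $G[X]$ that contains the other end of this edge. Then $c(X)$ falls by one and $\Gamma(X)$ loses $w$. No node enters $\Gamma(X)$, because the deleted component has no edge to the rest of $X$. Hence this step does not lower the excess.

The final set $Y$ satisfies conditions 2 and 3 of Definition 2.1, and its excess is at least the original excess minus $I$. If $\sigma(Y)\le0$, we are done. Otherwise $|\Gamma(Y)|<c(Y)\le|Y|$, so $Y$ is a core and $\sigma(Y)\le|Y|\le M$. ∎

The second ingredient is the count.

**Lemma 2.3 (Counting cores).** *In either model, fix $V$ with at most $\alpha n$ dead nodes. For all integers $d\ge1$ and $1\le k\le\gamma n$,*

$$
\mathbb P_G\{\text{some core has size }k\}\le\beta_k^{\,k},\qquad\text{where }\ \beta_k=e^2(n/k)^{3/4}q^{7d/8}.
$$

The proof is in Appendix A. Informally, let $x=k/n$. A half-edge of a core that leads to a dead node costs at most about $\alpha$. Every other half-edge costs about $\sqrt x$. Indeed, an edge inside the core costs $x$ and uses two half-edges, while two edges to an outside node cost $x^2$ against a factor of about $1/x$ for choosing that node. By condition 3, at least $k$ half-edges pay this higher price. The saving lowers the exponent of $n/k$ below one, which is why cores are negligible next to isolated nodes.

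**Corollary 2.4 (Cores are small).** *Fix $V$ as in Lemma 2.3.*

*(a) For each $\eta>0$ there is $\epsilon_1>0$ such that $q^d\le\epsilon<\epsilon_1$ implies $\mathbb P_G\{M\ge\eta\epsilon n\}\le2^{1-\eta\epsilon n}$.*

*(b) If $\delta>0$, $n$ is sufficiently large, and $q^d\le n^{-1-\delta}$, then $\mathbb P_G\{M\ge k\}\le n^{-7\delta k/8}$ for every integer $k\ge1$.*

*Proof.* Since $\beta_j$ decreases in $j$, we have $\mathbb P_G\{M\ge k\}\le\sum_{j\ge k}\beta_k^{\,j}\le2\beta_k^{\,k}$ whenever $\beta_k\le1/2$. For (a), take $k=\lceil\eta\epsilon n\rceil$. Then $\beta_k\le e^2\eta^{-3/4}\epsilon^{1/8}\le1/2$ for small $\epsilon$. For (b), we have $\beta_k\le e^2n^{-1/8-7\delta/8}\le\frac12n^{-7\delta/8}$. ∎

## 3 Process Flexibility Design

### 3.1 Optimality of Random $d$-Regular Bipartite Graphs

**Theorem 3.1.** *Let $G\sim\mathcal G(n,n,d)$.*

*(a) **$\epsilon$-fractional loss.** There is $\epsilon_0>0$ such that, for every $0<\epsilon<\epsilon_0$, all sufficiently large $n$, and every integer $d\ge\log(6/\epsilon)/\log(1/q)$,*

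$$
\mathbb P_G\{L_{\mathcal D}(G)\le\epsilon n\}\ge1-1/n\qquad\text{for all }\mathcal D\in\mathfrak B(p).
$$

*(b) **Constant loss.** For every $\delta>0$, all sufficiently large $n$, and every integer $d\ge(1+\delta)\log n/\log(1/q)$,*

$$
\mathbb P_G\{L_{\mathcal D}(G)\le7/\delta+2/p\}\ge1-1/n\qquad\text{for all }\mathcal D\in\mathfrak B(p).
$$

This implies Theorem 3.4 of Li et al. (2026) with $c_1=1$, since $\log6\le\log\log(1/\epsilon)$ for small $\epsilon$.

### 3.2 Key Connectivity Property

Large supply sets are handled by a plain union bound, given in Appendix B.

**Lemma 3.2 (Large supply sets).** *There is $d_0=d_0(p)$ such that, for $d\ge d_0$, the following holds with probability at least $1-n^{-3}$. For every supply set $S$ with $|S|>\gamma n$, at most $p(n-|S|)$ demand nodes have no neighbor in $S$.*

Put $v=\lceil pn\rceil$. For a set $V$ of $v$ demand nodes, let $\Delta(G,V)=n-z(G,\mathbf 1_V/p)$ be the supply left unused when the nodes of $V$ have demand $1/p$ and the others have none.

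**Proposition 3.3.** *If $G$ has the property in Lemma 3.2 and $|V|=v$, then $\Delta(G,V)\le I+M$.*

*Proof.* By (1), $\Delta(G,V)=\max_S\{|S|-|\Gamma(S)|/p\}$. If $|S|\le\gamma n$, the term for $S$ is at most $\sigma(S)$, and Lemma 2.2 applies. If $|S|>\gamma n$, then $|\Gamma(S)|\ge pn-p(n-|S|)=p|S|$, so the term is at most zero. ∎

### 3.3 Proof of Theorem 3.1

In both parts $d\ge d_0$, provided that $\epsilon_0$ is small or $n$ is large. Put $\tau=3\epsilon n/4$ in part (a) and $\tau=7/\delta$ in part (b).

**Bernoulli demand.** Fix $V$ with $|V|=v$, so that at most $qn$ nodes are dead. We claim that

$$
\mathbb P_G\{\Delta(G,V)>\tau\}\le3n^{-3}.\tag{3}
$$

The $dk$ half-edges of $k$ given supply nodes all lead to dead nodes with probability at most $q^{dk}$. Hence $\mathbb P_G\{I\ge k\}\le\binom nkq^{dk}$.

In part (a), $q^d\le\epsilon/6$. The bound $\binom nk\le(en/k)^k$ and Corollary 2.4(a) give

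$$
\mathbb P_G\{I\ge\epsilon n/2\}\le(e/3)^{\epsilon n/2},\qquad\mathbb P_G\{M\ge\epsilon n/4\}\le2^{1-\epsilon n/4}.
$$

In part (b), $q^d\le n^{-1-\delta}$. The bound $\binom nk\le n^k$ and Corollary 2.4(b) give

$$
\mathbb P_G\{I\ge3/\delta\}\le n^{-3},\qquad\mathbb P_G\{M\ge4/\delta\}\le n^{-7/2}.
$$

For large $n$, each of these four probabilities is at most $n^{-3}$. Lemma 3.2 and Proposition 3.3 now yield (3).

**Bounded demand.** By (1), the function $z(G,\cdot)$ is concave and nondecreasing, and raising demands by a total of $t$ raises it by at most $t$.

Fix $D\in[0,1/p]^n$. By only lowering or only raising coordinates, change $D$ into a vector $D'\in[0,1/p]^n$ of total $v/p$. If we lowered, then $L(G,D)\le n-z(G,D')$. If we raised, then $L(G,D)\le\sum_jD_j-z(G,D)\le v/p-z(G,D')$. In either case,

$$
L(G,D)\le1/p+n-z(G,D').
$$

The extreme points of $\{y\in[0,1]^n:\sum_jy_j=v\}$ are the indicators of sets of size $v$, because a point with one fractional coordinate has a second one and can be perturbed in both directions. Thus $D'=\sum_V w_V\mathbf 1_V/p$, with convex weights $w_V$ that do not depend on $G$. By concavity and $\Delta\le n$,

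$$
L(G,D)\le\frac1p+\sum_Vw_V\,\Delta(G,V)\le\frac1p+\tau+n\sum_Vw_V\,\mathbf 1\{\Delta(G,V)>\tau\}.
$$

By (3), $\mathbb E_G(L(G,D)-\tau-1/p)^+\le3n^{-2}$ for every $D$. Averaging over $D\sim\mathcal D$ and applying Jensen's inequality gives the same bound with $L_{\mathcal D}(G)$ in place of $L(G,D)$. Since $1/p>1$, Markov's inequality gives

$$
\mathbb P_G\{L_{\mathcal D}(G)>\tau+2/p\}\le3n^{-2}\le1/n.
$$

This is part (b). It is also part (a), because there $\tau+2/p\le\epsilon n$ for large $n$. ∎

## 4 Middle-Mile Transportation Design

### 4.1 Optimality of Random $d$-Regular Graphs

**Theorem 4.1.** *Let $G\sim\mathcal G(n,d)$.*

*(a) **$\epsilon$-fractional loss.** For each $\eta>0$ there is $\epsilon_0>0$ such that, for every $0<\epsilon<\epsilon_0$ and every integer $d\ge\log(1/\epsilon)/\log(1/q)$,*

$$
\mathbb P_G\{L(G)\le(p+\eta)\epsilon n\}\ge1-O(1/n).
$$

*(b) **Constant loss.** For every $\delta>0$, all sufficiently large $n$, and every integer $d\ge(1+\delta)\log n/\log(1/q)$,*

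$$
\mathbb E_GL(G)=O(n^{-7\delta/8}).
$$

Taking $\eta=q$ in (a) gives Theorem 4.3(a) of Li et al. (2026). Part (b) gives their Theorem 4.3(b), including its tail bound, since Markov's inequality yields $\mathbb P_G\{L(G)>n^{-\delta/16}\}=O(n^{-13\delta/16})$.

### 4.2 Key Connectivity Properties

We need two routine facts about $\mathcal G(n,d)$, both proved in Appendix C. The first excludes large cuts.

**Lemma 4.2 (No large cut).** *If $d\ge24/\gamma^2$, then with probability at least $1-e^{-n}$, any two disjoint sets of at least $\gamma n/2$ stations each are joined by an edge.*

The second says that loops and parallel edges barely affect the number of isolated nodes. Let $d_i$ be the number of distinct neighbors of station $i$ other than itself. For an integer $1\le h\le d$, put $J_h(G)=p\sum_iq^{\min\{d_i,h\}}$. Then

$$
\mathbb E_VI=p\sum_iq^{d_i}\le J_h(G)\qquad\text{and}\qquad J_h(G)\ge pnq^h.\tag{4}
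$$

**Lemma 4.3 (Isolated stations).** *For $n\ge3$ and $1\le h\le d$,*

$$
\mathbb E_GJ_h(G)\le pnq^h\exp\Big(\frac{h^2}{q^2(n-2)}\Big).
$$

We also use the Tutte–Berge formula (Tutte, 1947; Berge, 1958). It states that a maximum matching of a finite graph $H$ leaves exactly

$$
\max_{S\subseteq V(H)}\{\operatorname{odd}(H-S)-|S|\}
$$

nodes unmatched, where $\operatorname{odd}$ counts components of odd size.

**Proposition 4.4.** *If $G$ has the property in Lemma 4.2, then for every $V$,*

$$
L(G,V)\le I+M+1\qquad\text{and}\qquad L(G,V)\le2(I+M).
$$

*Proof.* The loss is at most the number of nodes left unmatched in $G[V]$. Let $S$ attain the maximum in the Tutte–Berge formula for $G[V]$. If $S=V$, the loss is zero. Otherwise, list the components of $G[V]-S$ as $C_0,\dots,C_r$ in nonincreasing order of size, and put $X=C_1\cup\dots\cup C_r$. Since $c(X)=r$ and $\Gamma(X)\subseteq S$,

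$$
L(G,V)\le r+1-|S|\le\sigma(X)+1.
$$

Let $A$ be the union of the components of odd index, and $B$ the union of those of even index. The ordering gives $|B|\ge|A|\ge|B|-|C_0|$. Hence $|X|=|A|+|B|-|C_0|\le2|A|$. No edge joins $A$ to $B$, so the smaller set $A$ has fewer than $\gamma n/2$ nodes. Therefore $|X|<\gamma n$, and Lemma 2.2 gives the first bound.

The second bound follows from the first when $I+M\ge1$. When $I+M=0$, the loss is an even integer that is at most one, so it is zero. ∎

### 4.3 Proof of Theorem 4.1

In both parts $d\ge24/\gamma^2$, provided that $\epsilon_0$ is small or $n$ is large. Let $\mathcal B$ be the event that $G$ lacks the property in Lemma 4.2 or that more than $\alpha n$ stations are dead. By that lemma and Hoeffding's inequality for the binomial distribution,

$$
\mathbb P_{G,V}(\mathcal B)\le e^{-n}+e^{-2(\alpha-q)^2n}.
$$

On $\mathcal B$ we use the trivial bound $L(G,V)\le n$. Since $G$ and $V$ are independent, Corollary 2.4 applies conditionally on any $V$ with at most $\alpha n$ dead stations.

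**$\epsilon$-fractional loss.** Put $h=\lceil\log(1/\epsilon)/\log(1/q)\rceil$, so that $h\le d$ and $q^h\le\epsilon$. By Corollary 2.4(a), the event $\mathcal B'=\mathcal B\cup\{M\ge\eta\epsilon n/2\}$ has probability $e^{-\Omega(n)}$. Proposition 4.4 gives

$$
L(G,V)\le I+\eta\epsilon n/2+1+n\mathbf 1_{\mathcal B'}.
$$

Averaging over $V$ and using (4), we obtain $L(G)\le(p+\eta/2)\epsilon n+Y$, where

$$
Y=1+\big(J_h(G)-pnq^h\big)+n\,\mathbb P_V(\mathcal B').
$$

The variable $Y$ is nonnegative by (4). Since $h$ is fixed, Lemma 4.3 gives $\mathbb E_GY=O(1)$. By Markov's inequality, $\mathbb P_G\{Y>\eta\epsilon n/2\}=O(1/n)$.

**Constant loss.** Put $h=\lceil(1+\delta)\log n/\log(1/q)\rceil\le d$. By (4) and Lemma 4.3, $\mathbb E_{G,V}I=O(n^{-\delta})$. The second bound of Proposition 4.4 and Corollary 2.4(b) give

$$
\mathbb E_GL(G)\le2\,\mathbb E_{G,V}I+2\sum_{k\ge1}n^{-7\delta k/8}+n\,\mathbb P_{G,V}(\mathcal B)=O(n^{-7\delta/8}).\qquad\blacksquare
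$$

## 5 Conclusion and Future Directions

Random regular designs are optimally sparse for the same reason in both problems: once isolated nodes are set aside, a small bottleneck must contain a core, and cores are rare. Our argument requires a large degree. It does not give the exact limiting transportation loss at each fixed degree, which Li et al. (2026) obtain by local methods.

Two questions remain. One is to find the best additive constant in Theorem 3.1(a). The other is whether cores can be counted as easily when supply capacities differ and degrees are chosen to reflect them.

## References

- Berge, C. (1958). Sur le couplage maximum d'un graphe. *C. R. Acad. Sci. Paris*, 247.
- Bordenave, C., Lelarge, M., and Salez, J. (2013). Matchings on infinite graphs. *Probability Theory and Related Fields*, 157.
- Cao, M., Lu, M., and Zhao, X. (2026). Matchings and near-optimal 2-factor packings in percolated vertex-transitive graphs. arXiv:2607.20157.
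- Chen, X., Zhang, J., and Zhou, Y. (2015). Optimal sparse designs for process flexibility via probabilistic expanders. *Operations Research*, 63.
- Di, C., Proietti, D., Telatar, I. E., Richardson, T. J., and Urbanke, R. L. (2002). Finite-length analysis of low-density parity-check codes on the binary erasure channel. *IEEE Transactions on Information Theory*, 48.
- Erdős, P. and Rényi, A. (1964). On random matrices. *Publ. Math. Inst. Hungar. Acad. Sci.*, 8.
- Erdős, P. and Rényi, A. (1966). On the existence of a factor of degree one of a connected random graph. *Acta Math. Acad. Sci. Hungar.*, 17.
- Feng, Y., Caldentey, R., Xin, L., Zhong, Y., Wang, B., and Hu, H. (2024). Designing sparse graphs for stochastic matching with an application to middle-mile transportation management. *Management Science*, 70.
- Frieze, A. and Karoński, M. (2016). *Introduction to Random Graphs*. Cambridge University Press.
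- Jordan, W. C. and Graves, S. C. (1995). Principles on the benefits of manufacturing process flexibility. *Management Science*, 41.
- Karp, R. M. and Sipser, M. (1981). Maximum matchings in sparse random graphs. *Proceedings of the 22nd FOCS*.
- Li, W., Niu, X., Wei, Y., and Xu, J. (2026). Optimality of random regular graphs in sparse network designs. arXiv:2606.14995.
- Perarnau, G. and Petridis, G. (2013). Matchings in random biregular bipartite graphs. *Electronic Journal of Combinatorics*, 20(1), P60.
- Tutte, W. T. (1947). The factorization of linear graphs. *Journal of the London Mathematical Society*, 22.

## Appendix A Proof of Lemma 2.3

For $0<x\le1$ and real $s\ge0$, the number of subsets of an $n$-element set that have at most $s$ elements is

$$
\sum_{j\le s}\binom nj\le x^{-s}(1+x)^n\le x^{-s}e^{xn}.\tag{5}
$$

Fix a set $X$ of $k$ eligible nodes and put $x=k/n\le\gamma$. Label each of its $dk$ half-edges *dead*, *inner*, or *outer*, according to whether its partner lies at a dead node, in $X$, or in $\Gamma(X)$. In the bipartite model no half-edge is inner. We bound the probability that $X$ is a core with a given labeling.

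Suppose that the labeling has $a$ inner and $b$ outer half-edges. We may assume that $a$ is even. If $X$ is a core, condition 3 of Definition 2.1 gives $a+b\ge k$, and conditions 1 and 2 give $|\Gamma(X)|\le\min\{k,b/2\}$. The partners of the half-edges of $X$ can then be specified as follows.

- By (5), there are at most $x^{-b/2}e^k$ choices for the set $\Gamma(X)$.
- Given this set, there are at most $(kd)^b$ choices for the partners of the outer half-edges.
- There are at most $a^{a/2}\le(kd)^{a/2}$ ways to pair the inner half-edges.
- There are at most $(\alpha nd)^{dk-a-b}$ choices for the partners of the dead half-edges.

Each outcome prescribes $dk-a/2$ pairs. When these pairs are revealed one at a time, at least $nd-2dk=(1-2x)nd$ partners are available at every step, in either model. So each outcome has probability at most $((1-2x)nd)^{-(dk-a/2)}$.

Multiplying, the probability that $X$ is a core with the given labeling is at most

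$$
\frac{e^k\,\alpha^{dk-a-b}\,x^{(a+b)/2}}{(1-2x)^{dk}}\ \le\ \frac{e^kx^{k/4}}{(1-2x)^{dk}}\cdot\alpha^{dk-a-b}\big(x^{1/4}\big)^{a+b},
$$

where the inequality uses $a+b\ge k$. The sum of $\alpha^{dk-a-b}(x^{1/4})^{a+b}$ over all $3^{dk}$ labelings is $(\alpha+2x^{1/4})^{dk}$. By (2),

$$
\mathbb P_G\{X\text{ is a core}\}\le\big(e\,x^{1/4}q^{7d/8}\big)^k.
$$

There are at most $\binom nk\le(e/x)^k$ choices of $X$, which proves the lemma. ∎

## Appendix B Proofs for Process Flexibility Design

*Proof of Lemma 3.2.* Choose $d_0\ge6/p$ with $(1-\gamma)^{pd_0-6}\le e^{-6}$. Then $y^{pd}\le(y/e)^6$ for all $d\ge d_0$ and $0<y\le1-\gamma$.

Suppose that $S$ violates the property. Let $U$ be the set of the other supply nodes, and put $u=|U|$ and $y=u/n$. Every demand node has a neighbor, so $1\le u<(1-\gamma)n$. Moreover, some set $T$ of $\lceil pu\rceil\le u$ demand nodes has all of its neighbors in $U$.

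For given $U$ and $T$, this has probability at most $y^{d|T|}\le y^{pdu}$. For given $u$, (5) allows at most $(e/y)^u$ choices for each of $U$ and $T$. The probability of a violation with this value of $u$ is therefore at most

$$
(e/y)^{2u}y^{pdu}\le(e/y)^{-4u}\le\binom nu^{-4}\le n^{-4}.
$$

Summing over $u$ completes the proof. ∎

## Appendix C Proofs for Middle-Mile Transportation Design

*Proof of Lemma 4.2.* Fix disjoint sets $A$ and $B$, each of size at least $\gamma n/2$. Reveal the partners of the half-edges of $A$ one at a time, skipping those already paired. This takes at least $d|A|/2\ge d\gamma n/4$ steps.

Until an edge to $B$ appears, all half-edges of $B$ are unpaired, so each step reaches $B$ with conditional probability at least $|B|/n\ge\gamma/2$. Hence no edge joins $A$ to $B$ with probability at most $\exp(-d\gamma^2n/8)\le e^{-3n}$. There are at most $3^n$ pairs $(A,B)$, and $3^ne^{-3n}\le e^{-n}$. ∎

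*Proof of Lemma 4.3.* Fix a station $i$ and $h$ of its half-edges. Reveal their partners one at a time, skipping those already paired. Call a step a *repeat* if it reaches $i$ or a station reached in an earlier step, and let $R$ be the number of repeats.

A repeat uses at most two of the $h$ half-edges. Every other step uses one and finds a new neighbor. Thus $\min\{d_i,h\}\ge h-2R$.

There are at most $h$ steps. At each, at least $nd-2h\ge(n-2)d$ partners are available, and at most $hd$ of them cause a repeat. So each step is a repeat with conditional probability at most $h/(n-2)$, and

$$
\mathbb E_G\,q^{\min\{d_i,h\}}\le q^h\,\mathbb E_G\,q^{-2R}\le q^h\Big(1+\frac{h}{q^2(n-2)}\Big)^h\le q^h\exp\Big(\frac{h^2}{q^2(n-2)}\Big).
$$

Summing over $i$ and multiplying by $p$ proves the lemma. ∎
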